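\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

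\begin{document}
\title{Special points on products of modular curves,\\ by way of
$q$-expansions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Andr\'e--Oort conjecture for products of
modular curves, in the generality in which Edixhoven obtained it:
under the Riemann hypothesis for imaginary quadratic fields, and
without hypothesis for special points in one isogeny class. The
geometric part of the proof consists of two computations with
$q$-expansions. No monodromy groups, equidistribution, o-minimality or
transcendence theory are used, nor Siegel's bound for class numbers.
\end{abstract}

\section{Introduction.}\label{sec1}
This article contains an elementary proof of the two main theorems of
Edixhoven's paper~\cite{Ed2}. Let $\HH$ be the upper half plane, let
$\Gamma_1,\ldots,\Gamma_n$ be congruence subgroups of $\SL_2(\ZZ)$,
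and put $S=\prod_i\Gamma_i\backslash\HH$. When all $\Gamma_i$ equal
$\SL_2(\ZZ)$, the function $j$ identifies $S$ with~$\CC^n$.

\begin{defi}\label{def:special}
A \emph{special sub-variety} of $S$ is the image in $S$ of a map
$\HH^m\to\HH^n$, with $m\geq0$, of the following kind. Each coordinate
is either a constant that is quadratic over~$\QQ$, or of the form
$g\tau_k$ with $g$ in $\GL_2(\QQ)^+$, and each of the variables
$\tau_1,\ldots,\tau_m$ occurs. For $m=0$ one speaks of a
\emph{special point}.
\end{defi}

Such an image is a closed irreducible algebraic sub-variety of
dimension~$m$. Grouping the coordinates according to their variable
gives the definition used in~\cite{Ed2}. A special point $\xi$ of
$\CC$ is the $j$-invariant of an elliptic curve whose endomorphism
ring is an order in an imaginary quadratic field, the \emph{CM field}
of~$\xi$. We write $D(\xi)$ for the absolute value of the discriminant
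of this order. Call a set $\calK$ of imaginary quadratic fields
\emph{admissible} if it is finite, or if the generalized Riemann
hypothesis (GRH) holds for all its members.

\begin{thm}\label{thm:main}
Suppose that $\Sigma\subset S$ consists of special points, and that
the CM fields of their coordinates form an admissible set. Then the
Zariski closure of $\Sigma$ is a finite union of special
sub-varieties.
\end{thm}

Under GRH this is \cite[Thm.~1.2]{Ed2}. It also contains the
unconditional \cite[Thm.~1.3]{Ed2}, because an isogeny class involves
at most $n$ fields. We deduce it from a statement about one point and
one polynomial, in which $\Phi_M$ denotes the $M$th modular
polynomial.

\begin{thm}\label{thm:line}
Given integers $n,d\geq1$ and an admissible set $\calK$, there is a
number $B$ with the following property. Let $x\in\CC^n$ be a special
point such that the CM field of $x_1$ is in $\calK$,
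\[
D(x_1)=\max_iD(x_i)>B,\qquad\text{and}\qquad
\Phi_M(x_1,x_i)\neq0\quad\text{for all $i\geq2$ and $M\leq B$}.
\]
Then every $F\in\QQ[X_1,\ldots,X_n]$ of degree at most $d$ that
vanishes at $x$ vanishes on the whole line
$\CC\times\{(x_2,\ldots,x_n)\}$.
\end{thm}

Let us compare the proof with earlier ones. The case $n=2$ of
Theorem~\ref{thm:main} is due to Edixhoven~\cite{Ed1} under GRH, and
to Andr\'e~\cite{An} unconditionally. For general $n$, Edixhoven
intersects a variety with its Hecke images until he reaches one that
is contained in its own Hecke image. Two geometric problems then
remain, and they take up most of~\cite{Ed2}. The first is to identify
such a variety. His solution uses subgroups of products of groups
$\SL_2(\ZZ/m\ZZ)$, the density of Hecke orbits, and a Lie-theoretic
argument from~\cite{Ed1}. The second is to deal with infinitely many
special curves of growing degree, which he does by an induction and a
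count of isogenies. In the proof of Ullmo and Yafaev~\cite{UY} this
second problem is handled by the equidistribution theorem
of~\cite{CU}, which rests on Ratner's theory. Pila~\cite{Pi} proved
Theorem~\ref{thm:main} with no hypothesis on the fields, and with
uniformity in the degree, so we claim no novelty for the statements
above. His proof uses the o-minimality of
${\mathbb R}_{\mathrm{an},\exp}$, the Pila--Wilkie counting theorem,
an Ax--Lindemann theorem for~$j$, and Siegel's bound.

We keep Edixhoven's use of Frobenius elements and of repeated
intersections (Sections \ref{sec5}--\ref{sec7}); those ideas are his.
What is new is that both geometric problems are solved at a cusp. For
the first, a Hecke correspondence would enlarge a certain exponent in
a Puiseux expansion, while that exponent has only finitely many
possible values (Section~\ref{sec3}). For the second, at a suitable
cusp one coordinate grows too fast to be cancelled by the others
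(Section~\ref{sec4}). The arithmetic becomes lighter as well: a single
prime serves for all the intersections, and it has to split in only
one of the $n$ CM fields. Apart from textbook algebra and function
theory, we quote only B\'ezout's inequality, the main theorem of
complex multiplication, and standard estimates for sums over primes.

The arguments at the cusp have precedents too. Andr\'e~\cite{An}
recognizes modular curves by their Puiseux expansions, and
Chai~\cite{Ch} studies Hecke-stable varieties at a cusp. The argument
of Section~\ref{sec4} is an analogue for functions of the use of a
dominant singular modulus in \cite{An,BK,Bi}. Bounding multiplicities
by an ascending chain of ideals, as in Lemma~\ref{lem:order}, is a
known device; see~\cite{NY}.

\section{Some standard tools.}\label{sec2}
\emph{Modular polynomials} (see \cite[\S11]{Cox}). The polynomial
$\Phi_N\in\ZZ[X,Y]$ is monic in $Y$ of degree
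$\psi(N)=N\prod_{p|N}(1+1/p)$, irreducible over $\CC(X)$, and
symmetric up to sign. Its zeros are the pairs of $j$-invariants of
elliptic curves linked by a cyclic isogeny of degree~$N$. For $z$ in
$\HH$:
\begin{equation}\label{eq:phi}
\Phi_N(j(z),Y)=\prod_{\substack{ac=N,\ 0\leq b<c\\ \gcd(a,b,c)=1}}
\left(Y-j\Bigl(\frac{az+b}{c}\Bigr)\right).
\end{equation}
Any $g$ in $\GL_2(\QQ)^+$ can be scaled to have coprime integer
entries. We call the determinant of the scaled matrix $\deg g$. Then
$\Phi_{\deg g}(j(z),j(gz))=0$.

\medskip\noindent
\emph{Degrees} (see \cite[\S2]{He}). The degree of a closed subset $V$
of affine space is the sum of the degrees of all its geometric
irreducible components. The closure of a coordinate projection of $V$
has degree at most $\deg V$, and B\'ezout's inequality states that
$\deg(V\cap V')\leq\deg V\cdot\deg V'$.

For $W\subset\Aff^n_\QQ$ closed and $\bN=(N_1,\ldots,N_n)$ a tuple of
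positive integers, put:
\[
T_\bN W=\{y\mid\text{there is a $y'\in W$ with
$\Phi_{N_i}(y_i,y_i')=0$ for all $i$}\}.
\]
On the variety of these pairs $(y,y')$ the projection to $y$ is
finite. So $T_\bN W$ is closed and defined over~$\QQ$, and the formula
describes its points over every algebraically closed extension
of~$\QQ$. As $\Phi_N$ has total degree at most $2\psi(N)$, we have:
\begin{equation}\label{eq:deg}
\deg T_\bN W\leq\deg W\cdot\prod_i2\psi(N_i).
\end{equation}
A point of $W$ with coordinates in an extension of $\QQ$ is
\emph{generic} if every polynomial over $\QQ$ that vanishes there
vanishes on~$W$.

\medskip\noindent
\emph{Puiseux series.} Write $\ee(z)=\exp(2\pi\sqrt{-1}z)$ and
$q^\nu=\ee(\nu\tau)$, so that $j=q^{-1}+744+\cdots$ lies in
$\ZZ((q))$. Let $\calP$ be the field of those series in
$\bigcup_k\CC((q^{1/k}))$ that are algebraic over $\CC(j)$. By
Puiseux's theorem $\calP$ is algebraically closed, and its elements
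converge to holomorphic functions of $\tau$ for $\im\tau$ large. The
smallest exponent in a series $v$ is denoted $\ord v$, with
$\ord0=\infty$. The group $\Aut(\CC)$ acts on $\calP$ through the
coefficients, and fixes~$j$. For $\lambda,\mu\in\QQ$ with $\lambda>0$,
the series $j(\lambda\tau+\mu)$ is in~$\calP$, so the substitution
$\tau\mapsto\lambda\tau+\mu$ is an automorphism of $\calP$ over~$\CC$.

\section{Sub-varieties contained in a Hecke image.}\label{sec3}
Here is our answer to the first geometric problem.

\begin{thm}\label{thm:hecke}
Let $W\subset\Aff^n_\QQ$ be closed and irreducible over~$\QQ$, of
degree~$\delta$, with dominant projection to the first coordinate.
Suppose that $W\subset T_\bN W$, where $N_1=p^{2k}$ with $p$ prime and
$p^k\geq2\delta$. Then $W(\calP)$ contains a generic point $y$ such
that $y_1=j(\tau)$, and each $y_i$ is either in $\CC$ or of the form
$j(g_i\tau)$ with $g_i\in\GL_2(\QQ)^+$.
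\end{thm}

Two lemmas are needed. The first measures how far a series is from
having the desired form.

\begin{lem}\label{lem:s}
There is a function $s\colon\calP\to\QQ_{>0}\cup\{\infty\}$ such that:
\begin{enumerate}
\item if $s(v)=\infty$, then $v\in\CC$, or $v=j(r\tau+\beta)$ with
$r\in\QQ_{>0}$ and $\beta\in\CC$;
\item $s(\sigma v)=s(v)$ for all $\sigma\in\Aut(\CC)$;
\item $s(v')=s(v)$ if $\Phi_N(v,v')=0$ for some $N$;
\item $s(v(\lambda\tau+\mu))=\lambda s(v)$ for $\lambda,\mu\in\QQ$
with $\lambda>0$.
\end{enumerate}
\end{lem}
\begin{proof}
We will write each $v$ in $\calP$, for $\im\tau$ large, as
\begin{equation}\label{eq:w}
v=j(r\tau+\beta+w),
\end{equation}
with $r\in\QQ_{\geq0}$, with $\beta\in\CC$ (in $\HH$ if $r=0$), and
with $w$ a convergent Puiseux series of positive order, possibly zero.
Then we put $s(v)=\ord w$. In any such expression, $r>0$ if and only
if $\ord v<0$.

Suppose that $\ord v\geq0$, and let $v_0$ be the constant term of~$v$.
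We must take $\beta$ with $j(\beta)=v_0$. Near $\beta$ the function
$j-v_0$ is the $\kappa$th power of a local coordinate, where
$\kappa=3$ if $v_0=0$, $\kappa=2$ if $v_0=1728$, and $\kappa=1$
otherwise. So \eqref{eq:w} has a solution, and every solution has
$\ord w=\ord(v-v_0)/\kappa$.

Suppose that $\ord v<0$. The series $1/j=q-744q^2+\cdots$ has an
inverse $\iota$ under composition, convergent and with rational
coefficients, and \eqref{eq:w} amounts to
$\iota(1/v)=\ee(\beta)q^r\ee(w)$. So there is a solution, and $\ord w$
is the difference between the two smallest exponents in $\iota(1/v)$,
or $\infty$ if there is only one.

These descriptions show that $s$ is well defined and satisfies~(2).
Properties (1) and (4) are read off from~\eqref{eq:w}. In the
situation of~(3), formula \eqref{eq:phi} gives
$v'=j((a(r\tau+\beta+w)+b)/c)$ for some $a,b,c$. This has the
form~\eqref{eq:w}, with $w$ replaced by $aw/c$.
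\end{proof}

\begin{lem}\label{lem:rational}
Let $v\in\calP$ be non-constant, and suppose that $s$ is infinite on
all conjugates of $v$ over $\CC(j)$. Then $v=j(r\tau+\beta)$ with
$r\in\QQ_{>0}$ and $\beta\in\QQ$.
\end{lem}
\begin{proof}
We know that $v=j(r\tau+\beta)$ with $\beta\in\CC$, and similarly for
the conjugates. Clearing denominators in the minimal polynomial of $v$
gives $P\in\CC[X,Y]$ and $A\neq0$ in $\CC[X]$ such that, for $\im\tau$
large,
\begin{equation}\label{eq:P}
P(j(\tau),Y)=A(j(\tau))\prod_l\bigl(Y-j(r_l\tau+\beta_l)\bigr),
\qquad r_l>0.
\end{equation}
By analytic continuation, $P(j(\tau),j(r\tau+\beta))=0$ on the half
plane where both $\tau$ and $r\tau+\beta$ are in~$\HH$.

If $\im\beta<0$, the boundary of this half plane is a line
inside~$\HH$, and $j(r\tau+\beta)$ is unbounded near each of its
points. That is impossible, since the roots of $P(j(\tau),Y)$ are
locally bounded away from the isolated zeros of $A(j(\tau))$.

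So the identity holds on all of~$\HH$, and replacing $\tau$ by
$-1/\tau$ gives $P(j(\tau),j(\beta-r/\tau))=0$. By~\eqref{eq:P}, for
each $\tau$ with large imaginary part there are an $l$ and a
$\gamma\in\SL_2(\ZZ)$ with
\[
\beta-r/\tau=\gamma(r_l\tau+\beta_l).
\]
One of the countably many pairs $(l,\gamma)$ occurs for infinitely
many~$\tau$. For that pair the two sides are the same M\"obius
transformation. At $\tau=\infty$ we find $\beta=\gamma(\infty)$, so
$\beta$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
Renumber the coordinates other than the first so that
$X_1,\ldots,X_m$ is a transcendence basis of $\QQ(W)$. By a
\emph{branch} we mean a point $y\in W(\calP)$ such that $y_1=j(\tau)$,
and $y_2,\ldots,y_m$ are complex numbers that are algebraically
independent over~$\QQ$.

For any such complex numbers, $(j,y_2,\ldots,y_m)$ is a generic point
of $\Aff^m_\QQ$. Its fibre in $W(\calP)$ is therefore finite and
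non-empty, and consists of generic points of~$W$. By B\'ezout's
inequality the fibre has at most $\delta$ elements. This has two
consequences. First, the conjugates of a branch $y$ over $\CC(j)$ are
branches in the same fibre, so $[\CC(y):\CC(j)]\leq\delta$. Second,
$\Aut(\CC)$ permutes the possible tuples $(y_2,\ldots,y_m)$
transitively, so by Lemma~\ref{lem:s}(2) the numbers $s(y_i)$ take
only finitely many values as $y$ runs through all branches.

We claim that all these values are infinite. If not, choose $y$ and
$i$ with $s(y_i)$ finite and as large as possible. As
$W\subset T_\bN W$, there is a $y'\in W(\calP)$ with
$\Phi_{N_l}(y_l,y'_l)=0$ for all~$l$. The degree of $y_1'$ over
$\CC(j)$ is $\psi(p^{2k})>p^{2k}$, so its degree over $\CC(y)$ exceeds
$p^{2k}/\delta\geq2p^k$. On the other hand, for $N=p^{2k}$ at most
$1+p+\cdots+p^k<2p^k$ factors in \eqref{eq:phi} have $c\leq a$. After
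replacing $y'$ by a conjugate over $\CC(y)$, we may therefore assume
that
\[
y_1'=j\Bigl(\frac{a\tau+b}{c}\Bigr)\qquad\text{with $c>a$}.
\]
The coordinates $y_2',\ldots,y_m'$ are complex numbers. They are
algebraically independent over~$\QQ$, because each $y_l$ is algebraic
over $\QQ(y_l')$. Hence $y''=y'((c\tau-b)/a)$ is a branch. But parts
(3) and (4) of Lemma~\ref{lem:s} give
\[
s(y_i'')=\frac ca\,s(y_i')=\frac ca\,s(y_i)>s(y_i),
\]
against our choice. This proves the claim.

Now take any branch~$y$. Its conjugates over $\CC(j)$ are branches, so
Lemma~\ref{lem:rational} applies to each of its non-constant
coordinates.
\end{proof}

\section{Isogenies of large degree.}\label{sec4}
The next theorem takes care of the second geometric problem.

\begin{thm}\label{thm:far}
Given $n,d\geq1$, there is a number $B_1$ with the following property.
Let each of the functions $y_2,\ldots,y_n$ on $\HH$ be either
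constant, or of the form $j(g_i\tau)$ with $g_i\in\GL_2(\QQ)^+$ and
$\deg g_i>B_1$. Let $F_0,\ldots,F_d$ be complex polynomials of degree
at most $d$ such that
\[
\sum_kF_k(y_2,\ldots,y_n)\,j(\tau)^k=0.
\]
Then $F_k(y_2,\ldots,y_n)=0$ for all~$k$.
\end{thm}

We first find a cusp at which all the $y_i$ grow slowly. Then we show
that a polynomial in them cannot tend to zero quickly there.

\begin{lem}\label{lem:cusp}
Let $g_1,\ldots,g_m$ be in $\GL_2(\QQ)^+$. There is a
$\gamma\in\SL_2(\ZZ)$ such that for all $i$ one has
$j(g_i\gamma\tau)=j(r_i\tau+\beta_i)$, with $r_i,\beta_i\in\QQ$ and
$0<r_i\leq(m!)^2/\deg g_i$.
\end{lem}
\begin{proof}
Scale each $g_i$ to have coprime integer entries. For $t\in\ZZ$, let
$a_i(t)$ be the greatest common divisor of the entries of the vector
$g_i\binom1t$. It divides $\det g_i$. An integer that divides both
$a_i(t)$ and $a_i(t')$ divides all entries of $(t-t')g_i$, and so
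divides $t-t'$.

For each prime $l$ dividing $\prod_i\det g_i$, let $Q_l$ be the least
power of $l$ that exceeds~$m$. For each~$i$, the condition
$Q_l\mid a_i(t)$ holds for at most one class of $t$ modulo~$Q_l$. By
the Chinese remainder theorem some $t$ avoids all these classes. Then
every prime power dividing $a_i=a_i(t)$ is at most~$m$, so $a_i$
divides~$m!$. Put
$\gamma=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$.
Multiplying $g_i\gamma$ on the left by an element of $\SL_2(\ZZ)$, we
can make it upper triangular with diagonal entries $a_i$ and
$(\det g_i)/a_i$. This gives $r_i=a_i^2/\det g_i$.
\end{proof}

\begin{lem}\label{lem:order}
Given $n,d\geq1$, there is a number $C$ with the following property.
Let $G$ be a complex polynomial of degree at most~$d$, and let
$\rho$, the $r_i$ and the $\beta_i$ be rational numbers with
$0<r_i\leq\rho$. If
\[
f=G\bigl(j(r_1\tau+\beta_1),\ldots,j(r_n\tau+\beta_n)\bigr)
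\]
is not zero, then $|\ord f|\leq C\rho$.
\end{lem}
\begin{proof}
Rescaling $\tau$ and~$G$, we may assume that $\rho=1$ and that the
coefficients of $G$ have absolute value at most~$1$. Let $\mathbf G$
be the polynomial of degree $d$ in $n$ variables with indeterminate
coefficients. Let $R$ be the polynomial ring over $\CC$ in these
coefficients and in further indeterminates
$\mathbf r_1,\ldots,\mathbf r_n$. Write $J(q)$ for the $q$-expansion
of~$j$, and put:
\[
H=(q_1\cdots q_n)^d\,\mathbf G(J(q_1),\ldots,J(q_n))
\in R[[q_1,\ldots,q_n]],\qquad
\theta=\sum_i\mathbf r_iq_i\frac{\partial}{\partial q_i}.
\]
This power series ring is Noetherian, so the ideals
$(H,\theta H,\ldots,\theta^kH)$ stabilize. Hence there is a relation
\begin{equation}\label{eq:ode}
\theta^mH=\sum_{k<m}A_k\,\theta^kH,\qquad A_k\in R[[q_1,\ldots,q_n]],
\end{equation}
which we fix once and for all in terms of $n$ and~$d$.

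Now specialize $\mathbf G$ to $G$, $\mathbf r_i$ to $r_i$, and $q_i$
to $\ee(\beta_i)q^{r_i}$. Then $\theta$ becomes $q\,d/dq$, and $H$
becomes a non-zero constant times $q^{d\sum r_i}f$. Let $\nu\geq0$ be
the order of this series. Comparing coefficients of $q^\nu$ in
\eqref{eq:ode} gives
\[
\nu^m=\sum_{k<m}a_k\nu^k,
\]
where $a_k$ is the value of the polynomial $A_k(0)\in R$ at a point of
the closed unit polydisc. So the $a_k$ are bounded in terms of $n$
and~$d$, and therefore so is~$\nu$. Finally,
$\nu-nd\leq\ord f\leq\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Take $C$ from Lemma~\ref{lem:order}; it also serves for fewer than $n$
variables. Let $B_1$ be an integer greater than $2C(n!)^2$. Apply
Lemma~\ref{lem:cusp} to the~$g_i$, and replace $\tau$ by $\gamma\tau$.
This leaves $j(\tau)$ unchanged, and each non-constant $y_i$ becomes
$j(r_i\tau+\beta_i)$ with $0<r_i\leq(n!)^2/B_1$. Absorb the constant
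$y_i$ into the coefficients of the~$F_k$. By Lemma~\ref{lem:order},
the term $F_k(y_2,\ldots,y_n)j^k$ is either zero or has order strictly
between $-k-\frac12$ and $-k+\frac12$. So the non-zero terms have
distinct orders. As their sum is zero, there are none.
\end{proof}

\section{Frobenius acting on special points.}\label{sec5}
Let $\xi=j(\CC/\Lambda)$ be special, with endomorphism ring $\calO$
and CM field~$K$. We use the following facts from the theory of
complex multiplication; see \cite[\S\S7, 9, 11, 13]{Cox}. The degree
$[\QQ(\xi):\QQ]$ is the number of reduced primitive positive definite
binary quadratic forms of discriminant $-D(\xi)$, and only finitely
many special points share a value of~$D$. The field $K(\xi)$ is
abelian over~$K$. A prime of $K$ not dividing $D(\xi)$ is unramified
in it and meets $\calO$ in an invertible ideal~$\gp$, and the $m$th
power of its Artin symbol sends $\xi$ to $j(\CC/\gp^{-m}\Lambda)$.

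\begin{lem}\label{lem:frob}
Let $x\in\CC^n$ be special, and let $p$ be a prime that divides no
$D(x_i)$ and splits in the CM field of~$x_1$. Let $k\geq1$. Then there
is an $\bN$, with $N_1=p^{2k}$ and all $N_i\in\{1,p^{2k}\}$, such that
$x\in T_\bN W$ for every closed $W\subset\Aff^n_\QQ$ that
contains~$x$.
\end{lem}
\begin{proof}
Let $\phi\in\Gal(\Qbar/\QQ)$ be a Frobenius element at~$p$. The point
$x'=\phi^{2k}x$ lies on~$W$. Write $x_i=j(\CC/\Lambda)$. If $p$ splits
in the CM field of~$x_i$, then $\phi$ acts as the Artin symbol of a
prime $\gp$ of norm~$p$. Since $\gp^{-2k}\Lambda/\Lambda$ is cyclic of
order $p^{2k}$, we get $\Phi_{p^{2k}}(x_i,x_i')=0$. If $p$ is inert,
then $\phi^2$ acts as the Artin symbol of~$(p)$, which fixes~$x_i$. In
that case $\Phi_1(x_i,x_i')=0$.
\end{proof}

\section{Choice of a small split prime.}\label{sec6}
Admissibility is used only in the following proposition.

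\begin{prop}\label{prop:prime}
Given integers $n,e\geq1$ and an admissible set $\calK$, there is a
number $B_2$ with the following property. Let $x\in\CC^n$ be special,
with $D(x_1)=\max_iD(x_i)>B_2$ and with the CM field $K$ of $x_1$
in~$\calK$. Then there is a prime $p$ that divides no $D(x_i)$, splits
in~$K$, and satisfies $p^e<[\QQ(x_1):\QQ]$.
\end{prop}
\begin{proof}
Put $D=D(x_1)$, $t=n\log_2D$ and $u=t^5$. Let $\chi$ be the quadratic
character of~$K$; its conductor is at most~$D$. As $D\to\infty$ we
have, uniformly in~$K$:
\begin{equation}\label{eq:chi}
\sum_{p\leq u}\chi(p)\log p=o(u).
\end{equation}
For finite $\calK$ this is the prime number theorem for arithmetic
progressions. Under GRH the sum is $O(u^{1/2}\log^2(Du))$ with an
absolute constant \cite[Thm.~5.15]{IK}, hence $O(u^{9/10})$.

It follows that $\sum_{p\leq u}(1+\chi(p))\log p\sim u$. So for large
$D$ more than $2t$ primes $p\leq u$ are not inert in~$K$. At most $t$
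primes divide $\prod_iD(x_i)$, and these include the ramified ones.
There remains a set $\Pi$ of more than $t$ split primes $p\leq t^5$
that divide no $D(x_i)$.

Let $a$ be a product of $5e+1$ distinct elements of~$\Pi$. Then $-D$
is prime to $a$ and is a square modulo~$4a$. So there is a primitive
form $aX^2+bXY+cY^2$ of discriminant $-D$ with $-a<b\leq a$. For large
$D$ we have $a\leq t^{5(5e+1)}<\sqrt D/2$, so $c\geq D/(4a)>a$ and the
form is reduced. Therefore, for large~$D$,
\[
[\QQ(x_1):\QQ]\geq\binom{|\Pi|}{5e+1}>t^{5e},
\]
and any $p$ in $\Pi$ will do.
\end{proof}

\section{From a special point to a line.}\label{sec7}
We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Put $e=(8n)^nd$ and $B=\max(B_1,B_2)$, with $B_1$ from
Theorem~\ref{thm:far} and $B_2$ from Proposition~\ref{prop:prime}. Let
$x$ and $F\neq0$ be as in the statement, and let $p$ be the prime
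given by that proposition.

Consider a closed $\QQ$-irreducible $W\subset\Aff^n_\QQ$ that
contains~$x$, and an integer $a\geq1$ with $\deg W\leq p^a$. Take
$k=a+1$, so that $p^k\geq2\deg W$, and take $\bN$ from
Lemma~\ref{lem:frob}. Then $x$ lies on $W\cap T_\bN W$. Since
$2\psi(N_i)\leq3p^{2k}\leq p^{2a+4}$, B\'ezout's inequality and
\eqref{eq:deg} give:
\[
\deg(W\cap T_\bN W)\leq p^{2a+n(2a+4)}\leq p^{8na}.
\]
If $W\not\subset T_\bN W$, we replace $W$ by a $\QQ$-irreducible
component of this intersection that contains~$x$, and $a$ by~$8na$.
This lowers the dimension of~$W$.

Start with $a=d$, and with $W$ a $\QQ$-irreducible component of the
hypersurface $F=0$ that contains~$x$. After fewer than $n$
replacements we have $W\subset T_\bN W$. This $W$ contains~$x$, lies
in the hypersurface, and has degree at most $p^e<[\QQ(x_1):\QQ]$. Its
projection to the first coordinate is dominant, for otherwise the
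image would be a set of at most $p^e$ points containing all conjugates
of~$x_1$.

Let $y$ be the generic point of $W$ given by Theorem~\ref{thm:hecke}.
Every polynomial over $\QQ$ that vanishes at $y$ vanishes at~$x$. In
particular, if $i\geq2$ and $y_i=j(g_i\tau)$, then
$\Phi_{\deg g_i}(x_1,x_i)=0$, so that $\deg g_i>B$. Write
$F=\sum_lF_l(X_2,\ldots,X_n)X_1^l$. As $F(y)=0$,
Theorem~\ref{thm:far} shows that all $F_l$ vanish at~$y$. Hence they
vanish at~$x$.
\end{proof}

\section{Conclusion of the proof.}\label{sec8}
It remains to pass from Theorem~\ref{thm:line} to
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be an irreducible component of the closure of~$\Sigma$. Then
$\Sigma\cap Z$ is dense in~$Z$. Let $z_i$ be the regular function on
$Z$ given by the $j$-invariant of the $i$th coordinate. Choose a
maximal set $I$ of indices such that the $z_i$ with $i\in I$ are
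non-constant, and no two of them satisfy an equation
$\Phi_M(z_i,z_k)=0$.

We claim that the $z_i$ with $i\in I$ are algebraically independent
over~$\CC$. Suppose not. The image of $Z$ in $\CC^I$ has a dense set
of algebraic points, so its closure is a proper sub-variety defined
over~$\Qbar$. Multiplying the conjugates of one of its equations, we
get a non-zero $F\in\QQ[X_i:i\in I]$ with $F(z)=0$. Take such an $F$
of least degree~$d$, and number the variables that occur in it as
$X_1,\ldots,X_m$. Let $B$ be given by Theorem~\ref{thm:line} for $m$,
$d$ and the CM fields of~$\Sigma$. Consider the finitely many
functions
\[
\frac{\partial F}{\partial X_i}(z),\qquad
\Phi_M(z_i,z_k)\quad(i\neq k,\ M\leq B),\qquad
z_i-\xi\quad(\text{$\xi$ special},\ D(\xi)\leq B),
\]
with $i,k\leq m$. None is identically zero on~$Z$, by the choice of
$d$ and of~$I$. So there is a point of $\Sigma\cap Z$ at which none
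vanishes. Let $x\in\CC^m$ be its image, and renumber so that $D(x_1)$
is largest. Theorem~\ref{thm:line} applies to $x$ and gives
$(\partial F/\partial X_1)(x)=0$, a contradiction. This proves the
claim, and so $\dim Z\geq|I|$.

By the maximality of~$I$, each $z_i$ with $i\notin I$ either is a
constant, necessarily special, or satisfies $\Phi_M(z_k,z_i)=0$ for
some $M$ and some $k\in I$. Hence, if $(\tau_1,\ldots,\tau_n)\in\HH^n$
lies over a point of~$Z$, each $\tau_i$ with $i\notin I$ is quadratic
or lies in $\GL_2(\QQ)^+\tau_k$ for some $k\in I$. So $Z$ is covered
by the countably many special sub-varieties of dimension~$|I|$. An
irreducible complex variety is not a countable union of proper closed
sub-varieties, so $Z$ is contained in one of them. As
$\dim Z\geq|I|$, it is equal to it.
\end{proof}

\begin{rem}
Much less than GRH is needed. Suppose that for some $\alpha$ with
$\frac12\leq\alpha<1$, no $L$-function of an imaginary quadratic
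character has a zero with real part greater than~$\alpha$. The
explicit formula \cite[Ch.~19]{Da} then bounds the sum in
\eqref{eq:chi} by $O(u^\alpha\log^2(Du))$. So the proof of
Proposition~\ref{prop:prime} works for the set of all imaginary
quadratic fields, with the exponent $5$ replaced by any integer
greater than $2/(1-\alpha)$. The recent preprint~\cite{OAI} announces
such a zero-free half plane, with $\alpha=7/8$. If one grants that
result, the argument above also gives Pila's unconditional theorem for
products of modular curves. Theorems \ref{thm:main} and~\ref{thm:line}
do not depend on it.
\end{rem}

\begin{thebibliography}{99}
\bibitem{An} Y.~Andr\'e. \emph{Finitude des couples d'invariants
modulaires singuliers sur une courbe alg\'ebrique plane non
modulaire.} J. Reine Angew. Math. 505 (1998), 203--208.

\bibitem{BK} Yu.~Bilu and L.~K\"uhne. \emph{Linear equations in
singular moduli.} Int. Math. Res. Not. (2020), 7617--7643.

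\bibitem{Bi} G.~Binyamini. \emph{Some effective estimates for
Andr\'e--Oort in $Y(1)^n$.} J. Reine Angew. Math. 767 (2020), 17--35.

\bibitem{Ch} C.-L.~Chai. \emph{Every ordinary symplectic isogeny class
in positive characteristic is dense in the moduli.} Invent. Math. 121
(1995), 439--479.

\bibitem{CU} L.~Clozel and E.~Ullmo. \emph{\'Equidistribution de
sous-vari\'et\'es sp\'eciales.} Ann. of Math. 161 (2005), 1571--1588.

\bibitem{Cox} D.~A.~Cox. \emph{Primes of the form $x^2+ny^2$.} Second
edition, Wiley, 2013.

\bibitem{Da} H.~Davenport. \emph{Multiplicative number theory.} Third
edition, Springer, 2000.

\bibitem{Ed1} B.~Edixhoven. \emph{Special points on the product of two
modular curves.} Compositio Math. 114 (1998), 315--328.

\bibitem{Ed2} B.~Edixhoven. \emph{Special points on products of
modular curves.} Duke Math. J. 126 (2005), 325--348;
arXiv:math/0302138.

\bibitem{He} J.~Heintz. \emph{Definability and fast quantifier
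elimination in algebraically closed fields.} Theoret. Comput. Sci. 24
(1983), 239--277.

\bibitem{IK} H.~Iwaniec and E.~Kowalski. \emph{Analytic number
theory.} Amer. Math. Soc., 2004.

\bibitem{NY} D.~Novikov and S.~Yakovenko. \emph{Trajectories of
polynomial vector fields and ascending chains of polynomial ideals.}
Ann. Inst. Fourier 49 (1999), 563--609.

\bibitem{OAI} OpenAI. \emph{The quasi-Riemann hypothesis: a zero-free
half-plane $\Re s>7/8$.} Preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{Pi} J.~Pila. \emph{O-minimality and the Andr\'e--Oort
conjecture for $\CC^n$.} Ann. of Math. 173 (2011), 1779--1840.

\bibitem{UY} E.~Ullmo and A.~Yafaev. \emph{The Andr\'e--Oort
conjecture for products of modular curves.} In: Arithmetic geometry,
Clay Math. Proc. 8, Amer. Math. Soc., 2009, 431--439.
\end{thebibliography}

\end{document}
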